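\documentstyle[aps,prd,preprint]{revtex}

\begin{document}
\draft
\title{O(4) textures with a cosmological constant:\\ existence, uniqueness and unstable modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify analytically the static, spherically symmetric, self-gravitating O(4) textures with a regular center and a positive cosmological constant. A texture with $n$ nodes and a regular horizon exists if and only if the coupling $\kappa=8\pi G\eta^2$ is below a critical value $\kappa_n$, and it is then unique. The critical values decrease from $\kappa_1=2$ to one, with $\kappa_n-1\sim 8/n^2$. The $n$-th texture has exactly $n$ growing radial modes, all with real growth rates, at every coupling for which it exists. In every other nontrivial solution the texture angle diverges.
\end{abstract}

\pacs{PACS numbers: 11.27.+d, 98.80.Cq, 04.40.-b}

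\section{Introduction}

When a global O(4) symmetry breaks to O(3), the scalar field can wind around the vacuum manifold $S^3$ and form a texture~\cite{Vilenkin,Turok}. In flat space a texture lowers its energy by shrinking, so it cannot be static~\cite{Derrick}. A cosmological constant $\Lambda>0$ supplies a repulsion which can balance this tendency. Since $\Lambda$ only sets the length scale, the balance depends on one parameter,
\begin{equation}
\kappa=8\pi G\eta^2\,,
\end{equation}
where $\eta$ is the symmetry-breaking scale. We call a texture {\it regular} if it is smooth at its center and at the horizon. A {\it node} is a radius at which the texture angle $\chi$ equals $\pi/2$.

Cho~\cite{Cho} obtained numerically a regular texture at weak coupling, together with an unstable mode. The same work reported singular solutions with a finite field at the horizon, some of them stable.

The model has also been studied as the SU(2) $\sigma$-model. In pure de Sitter space, Aichelburg and Lechner~\cite{AL} found a sequence of regular solutions, and noted that their existence can be proved by the method of Bizo\'n~\cite{Bizon}. For $n\le3$ they found numerically $n$ unstable modes of the $n$-th solution. Lechner, Husa and Aichelburg~\cite{LHA} included self-gravity, with the coupling $\beta=\kappa/2$. Their numerical branches develop an {\it equator}, a maximum of the areal radius inside the static region, and end at closed static universes. The first branch ends at $\kappa=2$, and they argued that the end points decrease with $n$. Stability was examined numerically in Ref.~\cite{Lechner}. A similar picture holds for Yang-Mills fields~\cite{Volkov,Brodbeck}, and self-similar solutions of the gravitating $\sigma$-model were constructed rigorously in Ref.~\cite{BW}. To our knowledge, there has been no proof of the existence range, the uniqueness or the number of unstable modes of the static self-gravitating textures.

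In this paper, we prove all three. There is a sequence
\begin{equation}
2=\kappa_1>\kappa_2>\dots>1\,,\qquad \lim_{n\to\infty}n^2(\kappa_n-1)=8\,,
\label{kn}
\end{equation}
such that the following statements hold for every $\Lambda>0$ and $\kappa\ge0$.

(i) A regular texture with $n\ge1$ nodes exists if and only if $\kappa<\kappa_n$. It is unique up to $\chi\to j\pi\pm\chi$ and a rescaling of time. In particular, there are infinitely many regular textures for $\kappa\le1$, finitely many for $1<\kappa<2$, and none for $\kappa\ge2$.

(ii) This texture has exactly $n$ growing radial modes, as defined in Sec.~VI. Their growth rates are real and distinct. If there is no equator inside or on the horizon, they all exceed the surface gravity.

(iii) In every other nontrivial solution with a regular center, $\chi$ diverges at the end of the static region. For $\kappa>0$, this end is a curvature singularity of zero area.

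Statement (iii) corrects the description of the singular solutions in Ref.~\cite{Cho}.

In Sec.~II, we set up the equations. In Sec.~III, we separate the regular solutions from the singular ones. In Sec.~IV, we prove uniqueness. In Sec.~V, we determine the range of existence. In Sec.~VI, we count the unstable modes. Section~VII contains our conclusions.

\section{The model}

We work in the nonlinear $\sigma$-model, $\Phi^a\Phi^a=\eta^2$, with the action
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\left[\frac{{\cal R}-2\Lambda}{16\pi G}-\frac12\partial_\mu\Phi^a\partial^\mu\Phi^a\right].
\end{equation}
The texture is $\Phi^a=\eta(\sin\chi\,\hat{\bf n},\cos\chi)$, where $\hat{\bf n}$ is the radial unit vector. The areal radius $r$ need not be monotonic, so we use the proper distance $\rho$,
\begin{equation}
ds^2=-N^2dt^2+d\rho^2+r^2d\Omega_2^2\,.
\end{equation}
Let $d\tau=d\rho/r$. Throughout the paper, a dot means $d/d\tau$. We define
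\begin{eqnarray}
&&p=\dot\chi\,,\quad u=\dot r/r\,,\quad v=-\dot N/N\,,\quad w=Nr\,,\quad a=\dot w/w=u-v\,,\nonumber\\
&&\ell=\Lambda r^2\,,\quad s=\sin\chi\,,\quad c=\cos\chi\,,\quad E=p^2/2+c^2\,.
\end{eqnarray}
The scalar field equation and the Einstein equations ${\cal R}_{\mu\nu}=8\pi G\partial_\mu\Phi^a\partial_\nu\Phi^a+\Lambda g_{\mu\nu}$ become
\begin{equation}
\dot p=\sin2\chi-ap\,,\qquad \dot v=\ell-av\,,\qquad \dot u=-\frac\kappa2p^2-uv\,,
\label{sys}
\end{equation}
with the constraint
\begin{equation}
u^2-2uv-\frac\kappa2p^2=F\equiv1-\kappa s^2-\ell\,.
\label{con}
\end{equation}
The case $\kappa=0$ is a texture in pure de Sitter space.

The center, $\tau=-\infty$, is a regular singular point. The usual local construction~\cite{BFM,LHA} gives one regular solution for each slope $b$,
\begin{equation}
\chi=b\rho+O(\rho^3)\,,\qquad r=\rho+O(\rho^3)\,,\qquad N=1-\Lambda\rho^2/6+O(\rho^4)\,,
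\label{center}
\end{equation}
which is analytic in $\rho$, $b$, $\kappa$ and $\Lambda$. The slope $b=0$ gives de Sitter space, and by symmetry we take $b>0$. Then $\chi$ is not constant, so $p$ never vanishes together with $\dot p$ or with $c$. We call a zero of $p$ a {\it turning point}.

We shall use several consequences of Eq.~(\ref{sys}),
\begin{eqnarray}
&&\dot a=-\frac\kappa2p^2-v^2-\ell\,,\qquad \dot E=-ap^2\,,\qquad
\dot h_0=-\frac{\kappa p^2}{2N}\quad\mbox{for}\quad h_0\equiv\frac uN\,,\label{mono}\\
&&(w\dot p)^\cdot=w(2\cos2\chi-\dot a)\,p\,,\qquad (w\dot c)^\cdot=w(2\cos2\chi-2E)\,c\,.\label{sturm}
\end{eqnarray}
Since $(wv)^\cdot=w\ell$, we have $v>0$. We also have $\dot v>0$. This holds near the center. At a first zero of $\dot v$ we would have $a=\ell/v>0$, hence $u>0$ and $\ddot v=2u\ell-\dot av>0$, which is impossible.

\section{Regular and singular solutions}

In this section, we follow a solution to the end of the static region. The function $H=(2u-v)/r$ obeys
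\[
\frac{dH}{d\rho}=-\frac{2u^2+v^2+\kappa p^2}{r^2}-\Lambda\le-\frac{H^2}3-\Lambda\,,
\]
so $\rho<\pi\sqrt{3/\Lambda}$. Equation~(\ref{mono}) gives $dr/d\rho=u\le N\le1$, so $r$ has the same bound.

Let $dx=d\tau/w$ and $(P,Q,M)=w\,(p,u,v)$. The equations take the form
\begin{equation}
\frac d{dx}(\chi,\ln r,\ln N)=(P,Q,-M)\,,\qquad \frac d{dx}(P,Q,M)=w^2(\sin2\chi,F,\ell)\,.
\label{xsys}
\end{equation}
The $\rho$ derivatives of $P,Q,M$ are $N(\sin2\chi,F,\ell)$, which are bounded. Therefore, the solution exists for all $x$, and $P,Q,M$ have finite limits $P_*,Q_*,M_*$. Here $M_*>0$ since $M$ increases, and $Q_*\le0$ since $r$ is bounded. Thus $N$ and $w$ decay exponentially in $x$, locally uniformly in $b$. It follows that $v\to\infty$ and $a\to-\infty$.

The linearization of Eq.~(\ref{xsys}) is a second-order system for $\partial_b(\chi,\ln r,\ln N)$ with exponentially decaying coefficients. By Gronwall's inequality these variations are $O(x)$, and $\partial_b(P,Q,M)$ converges locally uniformly. Hence $P_*(b)$ is continuously differentiable. The limit of the constraint is
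\begin{equation}
Q_*(Q_*-2M_*)=\kappa P_*^2/2\,.
\label{kasner}
\end{equation}

First, suppose that $P_*\ne0$. Then
\begin{equation}
\chi\sim-\frac{P_*}{M_*}\ln N\to\pm\infty\,.
\end{equation}
For $\kappa>0$, Eq.~(\ref{kasner}) gives $Q_*<0$. Thus $r\to0$, and ${\cal R}=\kappa(p^2+2s^2)/r^2+4\Lambda$ diverges.

Before it reaches the singularity, such a solution passes an equator, $u=0$. There $g^{rr}=u^2$ vanishes, $\chi$ is finite, and $d\chi/dr=p/(ru)$ is in general infinite. In the areal coordinate this looks like the singular horizon of Ref.~\cite{Cho}. However, $N\ne0$ there and the geometry is smooth. For $\kappa=0$ there is no equator, and $\chi$ diverges logarithmically at the de Sitter horizon.

Next, suppose that $P_*=0$. Then $Q_*=0$. In terms of $\sigma=N^2$,
\begin{equation}
(P,Q)=-\int_0^\sigma\frac{r^2(\sin2\chi,F)}{2M}\,d\sigma\,,\qquad
\frac d{d\sigma}(\chi,\ln r,M)=-\frac1{2M}\left(\frac P\sigma,\frac Q\sigma,r^2\ell\right).
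\label{hor}
\end{equation}
The ratios $P/\sigma$ and $Q/\sigma$ are bounded, so $\chi\to\chi_h$ and $r\to r_h>0$. These ratios are averages of the integrands, so each use of Eq.~(\ref{hor}) gains one derivative. Therefore, $\chi$, $r$ and $M$ are smooth in $\sigma$ up to $\sigma=0$. Since $d\rho=-r^2dN/M$, the static region ends at a finite $\tau_h$ in a smooth horizon with the surface gravity $k=M_*/r_h^2$. Thus the solution is regular if and only if $P_*=0$, and statement (iii) follows.

We need the shape of a regular texture. If $\sin2\chi_h$ vanished, Eq.~(\ref{hor}) and Gronwall's inequality would make $\chi$ constant. So at the horizon,
\begin{equation}
p=O(N)\,,\qquad \dot p\to\frac12\sin2\chi_h\ne0\,,\qquad h_0\ \mbox{has a finite limit}\,.
\label{horp}
\end{equation}
As $a$ decreases from $1$ to $-\infty$, the function $E$ first falls from $1$ and then rises to $\cos^2\chi_h<1$. Hence $E<1$ and $0<\chi<\pi$. A regular texture never completes a winding in its static region.

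At a turning point $\dot p=\sin2\chi$, so the maxima of $\chi$ lie above $\pi/2$ and the minima below it. Also, $pc>0$ near the center and $pc<0$ near the horizon. Therefore, nodes and turning points alternate, beginning and ending with a node. A regular texture has $n\ge1$ nodes and $n-1$ turning points, and $\cos\chi_h$ has the sign $(-1)^n$.

Finally, consider $W=c\dot p+sp^2$. From Eq.~(\ref{sturm}), $(wW)^\cdot=wpc\,(2E-\dot a)$, so $wW$ is strictly monotonic between consecutive zeros of $pc$. It is positive at these zeros, where $W=sp^2$ or $W=2sc^2$, and it tends to zero at both ends. Hence
\begin{equation}
W>0\,,\qquad W(\tau_h)=\sin\chi_h\cos^2\chi_h>0\,.
\label{W}
\end{equation}

\section{Uniqueness}

We show that at every regular texture with $n$ nodes,
\begin{equation}
(-1)^n\,\frac{dP_*}{db}>0\,.
\label{trans}
\end{equation}
The idea is to compare neighboring solutions at equal $v$. Unlike $r$, this variable is always monotonic.

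Let $\delta=\partial/\partial b$. At fixed $\tau$, the quantity $\alpha=\delta u+(\kappa/2)p\,\delta\chi+v\,\delta\ln r$ satisfies $\dot\alpha=-a\alpha$, by the linearization of Eqs.~(\ref{sys}) and (\ref{con}). Since $w\alpha\to0$ at the center, $\alpha=0$. The same relation holds with dots in place of $\delta$, so it is also valid for variations at fixed $v$.

From now on we vary at fixed $v$, and write $X=\delta\chi$, $Y=\delta p$, $Z=\delta\ln r$. We define
\begin{equation}
C=cY+spX\,,\qquad D=\dot pX-pY\,,\qquad\mbox{so that}\quad X=(pC+cD)/W\,.
\end{equation}
The relation $\alpha=0$ and the variation of the constraint give
\begin{equation}
\delta u=-\frac\kappa2pX-vZ\,,\qquad Z=-\frac{\kappa D}{2\dot v}\,.
\end{equation}
With $\gamma=\delta(\dot v)/\dot v=(2\ell Z-v\,\delta u)/\dot v$, the linearized equations are
\begin{equation}
\dot X=Y-\gamma p\,,\qquad \dot Y=2\cos2\chi\,X-aY-p\,\delta u-\gamma\dot p\,.
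\end{equation}
They imply
\begin{eqnarray}
\dot C&=&-aC+2EcX-cp\,\delta u-\gamma W\,,\label{C0}\\
\dot D&=&\left(-a+\frac{\kappa vp^2}{2\dot v}\right)D+(v^2+\ell)\,pX\,.\label{D0}
\end{eqnarray}
Let $S=cp-vW/\dot v$. Then $\delta u=-\kappa(p^2C+SD)/2W$, and we obtain the closed system
\begin{eqnarray}
\dot C&=&\left[-a+\frac{4Ecp+\kappa Sp^2}{2W}\right]C+\left[\frac{4Ec^2+\kappa S^2}{2W}+\frac{\kappa\ell W}{\dot v^2}\right]D\,,\label{C}\\
\dot D&=&\frac{(v^2+\ell)p^2}{W}\,C+\left[-a+\frac{\kappa vp^2}{2\dot v}+\frac{(v^2+\ell)cp}W\right]D\,.
\end{eqnarray}
By Eq.~(\ref{W}), both off-diagonal coefficients are nonnegative, whatever the value of $\kappa$. Therefore, if $C$ and $D$ are positive at one point, they stay positive.

Near the center $X,Y=\rho+O(\rho^3)$, so $C>0$. In Eq.~(\ref{D0}), $wD\to0$ there, the term $\kappa vp^2/2\dot v=O(\rho^2)$ is integrable in $\tau$, and $pX>0$. So $D>0$ near the center as well. Hence $C,D>0$ everywhere.

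Near the horizon $v/\dot v\to0$, and the first bracket in Eq.~(\ref{C}) is $-a$ plus a bounded function. Since $\tau_h$ is finite, $wC$ stays above a positive constant there. On the other hand, $p/v=P/M$ gives
\begin{equation}
\frac{wC}M=c\,\delta\!\left(\frac PM\right)+s\,\frac PM\,X\ \longrightarrow\ \frac{\cos\chi_h}{M_*}\,\frac{dP_*}{db}\,.
\end{equation}
To take this limit, note that passing from fixed $x$ to fixed $v$ adds an $O(x)$ multiple of $d/dx$ to $\delta$. Thus $X=O(x)$, while $P/M$ and its $x$ derivative are exponentially small. This proves Eq.~(\ref{trans}).

Now let $J(b)$ be the number of turning points. By Eq.~(\ref{sturm}), $wp\dot p$ increases wherever $2\cos2\chi-\dot a>0$. Since $-\dot a\ge v^2$, there is at most one turning point in the region $v\ge2$, and $J$ is finite. For small $b$, continuity from $b=0$ gives $|\chi|<\pi/4$ until $v=2$. Then $wp\dot p$ increases everywhere, and $J=0$.

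If $P_*(b)\ne0$, its sign is $(-1)^J$. Moreover, $J$ is locally constant there, because the zeros of $p$ are simple and $P$ converges locally uniformly. Near a regular texture with $n$ nodes, the $n-1$ turning points persist and at most one more can appear at large $v$. By Eq.~(\ref{trans}), $J=n-1$ just below this value of $b$, and $J=n$ just above it.

Therefore, $J(b)$ starts from zero, never decreases, and rises by one exactly at the regular textures. There is at most one regular texture with $n$ nodes, and
\begin{equation}
\mbox{it exists if and only if }J(b)\ge n\mbox{ for some }b\,.
\label{crit}
\end{equation}

\section{Critical couplings}

A rescaling turns $(b,\Lambda)$ into $(1,\Lambda/b^2)$. Large $b$ is therefore described by the solution with $\Lambda=0$, for which
\begin{equation}
N=1\,,\qquad a=u\,,\qquad \dot u=-\frac\kappa2p^2\,,\qquad u^2=1-\kappa+\kappa E\,.
\end{equation}
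Let $J_0(\kappa)$ be its number of turning points. If $J_0\ge n$, then $J(b)\ge n$ for large $b$, by continuity.

We say that this solution {\it escapes} if $E>1$ somewhere. At such a point $a<0$, so $E$ remains above one and there are no further turning points. The same holds for neighboring values of $\kappa$ and $\Lambda\ge0$. For an escaping solution, therefore, $J_0$ is locally constant in $\kappa$, and $J(b)=J_0$ for large $b$.

We introduce a phase $\vartheta$, vanishing at the center, by $c=\sqrt E\cos\vartheta$ and $p=\sqrt{2E}\sin\vartheta$. While $E<1$ we have $s>|\sin\vartheta|$ and $|u|\le1$, so
\begin{equation}
\dot\vartheta=\sqrt{2(1-E\cos^2\vartheta)}-u\sin\vartheta\cos\vartheta>0\,.
\label{phase}
\end{equation}
Let $\Theta(\kappa)$ be the total phase gained while $E<1$. Turning points occur at multiples of $\pi$, so $J_0\ge n$ if and only if $\Theta>n\pi$.

If $E<1$ for all $\tau$, then $\int p^2d\tau$ is finite, by the equation for $u$ or, when $\kappa=0$, for $E$. All derivatives are bounded, so $p\to0$ and $\sin2\chi\to0$. Hence $E\to0$ or $E\to1$.

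For $\kappa\le1$, $u$ cannot vanish, so $E$ decreases to zero. Equation~(\ref{phase}) then gives $\Theta=\infty$.

For $\kappa>1$ we have $E\ge1-1/\kappa$, so $u$ decreases to $-1$ and $E$ returns to one. If this happens at a finite $\tau$, then $p\ne0$ there and the solution escapes. Otherwise $\Theta=j\pi$ for an integer $j\ge1$, and we call the solution {\it closed}. In both cases $\Theta$ is finite.

A closed solution is reflection symmetric. Indeed, its reversal, followed if necessary by $\chi\to\pi-\chi$, leaves the saddle point $\chi=p=0$, $u=1$ along the same branch of the one-dimensional unstable manifold. Thus $u=0$ at $\vartheta=j\pi/2$. For $\kappa=2$, the Einstein static universe $u=\cos\chi$, $p=\sin\chi$ is closed with $j=1$.

To compare different couplings $\kappa>1$, we write
\begin{equation}
\frac{du}{d\vartheta}=-\frac{(u^2+\kappa-1)\sin^2\vartheta}{\dot\vartheta}\,,\qquad E=1-\frac{1-u^2}\kappa\,,
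\label{uphase}
\end{equation}
with $\dot\vartheta$ given by Eq.~(\ref{phase}). For $|u|<1$, the right-hand side is smooth and nonincreasing in $\kappa$. Initially $u\simeq1-\kappa\vartheta^2/2$. By the comparison theorem for a first-order equation, $u(\vartheta)$ strictly decreases with $\kappa$. Hence $\Theta(\kappa)$ is nonincreasing, and for each $j$ at most one coupling gives a closed solution.

The set of couplings with $J_0\ge n$ is open and contains $[0,1]$. By monotonicity it is an interval $[0,\kappa_n)$ with $1<\kappa_n\le2$. At $\kappa_n$ the function $J_0$ is not locally constant, so the solution is closed, with $j\le n$.

In fact $j=n$. Choose a point after the $j-1$ turning points at which $u<-2/3$ and $E>1/2$. These inequalities persist for nearby $\kappa$, and $E$ increases beyond this point. Between two further turning points, $\chi$ would cross the interval $|\chi-\pi/2|\le\pi/6$ with $p^2\ge1/2$. This would lower $u$ by at least $\kappa\pi/(6\sqrt2)>1/3$, and make $E>1$ before the second turning point. That is impossible. So $J_0\le j$ near $\kappa_n$, which gives $n\le j$.

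It follows that $\kappa_1=2$, that $\kappa_n$ strictly decreases, and that these are the only couplings with a closed solution. Since $\Theta$ is finite for each $\kappa>1$, we have $\kappa_n\to1$.

We can now finish the proof of statement (i). For $\kappa<\kappa_n$, the criterion (\ref{crit}) holds at large $b$. For $\kappa\ge\kappa_n$ other than $\kappa_1,\dots,\kappa_n$, the $\Lambda=0$ solution escapes with $J_0<n$. Then $J(b)<n$ for large $b$, and so for all $b$. The criterion is an open condition on $\kappa$, so it also fails at $\kappa_1,\dots,\kappa_n$.

For the asymptotics, let $d_n=\kappa_n-1$ and integrate Eq.~(\ref{uphase}) from $u=1$ to $u=0$,
\begin{equation}
\arctan\frac1{\sqrt{d_n}}=\sqrt{d_n}\int_0^{n\pi/2}\frac{\sin^2\vartheta}{\dot\vartheta}\,d\vartheta\,.
\end{equation}
The integrand is uniformly bounded, because $\dot\vartheta\ge(\sqrt2-1)|\sin\vartheta|$. Since $\dot\vartheta<2$, Eq.~(\ref{uphase}) gives $u=O(1/\vartheta)$ on this interval, uniformly in $n$. Then $\dot\vartheta=\sqrt2+O(d_n+1/\vartheta)$, and the integral is $(n\pi/4\sqrt2)[1+o(1)]$. The left-hand side tends to $\pi/2$, which proves Eq.~(\ref{kn}).

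The bound $\kappa<2$ cannot be evaded by giving up spherical symmetry. This follows from the Bochner argument of Eells and Sampson~\cite{ES}, used for positively curved targets in Ref.~\cite{CMR}. Let $\phi=\Phi/\eta$ be a smooth static field in a compact static region bounded by horizons. Let $m_{ij}=\partial_i\phi\cdot\partial_j\phi$, with the trace $m$. The field equations give
\[
\frac1{2N}\nabla^i(N\nabla_im)=|\nabla d\phi|^2+\Lambda m+(\kappa+1)m_{ij}m^{ij}-m^2\,,
\]
where the square of the spacetime Hessian, $|\nabla d\phi|^2$, is nonnegative for a static field. Since $3m_{ij}m^{ij}\ge m^2$, integration with the weight $N$ forces $m=0$ if $\kappa\ge2$.

\section{Stability}

In this section, we count the radial perturbations proportional to $e^{\lambda t}$, with ${\rm Re}\,\lambda>0$, of the $n$-th texture. We take $\kappa>0$, and return to $\kappa=0$ at the end.

The gauge $\delta r=0$ is singular at an equator. As in Ref.~\cite{Brodbeck}, we use instead the conformal gauge,
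\begin{equation}
ds^2=-N^2(t,\tau)dt^2+r^2(t,\tau)(d\tau^2+d\Omega_2^2)\,,
\end{equation}
which can always be reached by two radial integrations. Let ${\cal H}=\partial_tr/(Nr)$. Omitting terms quadratic in time derivatives, the field equations are
\begin{eqnarray}
&&\dot{\cal H}=-\frac{\kappa p}{2N}\,\partial_t\chi\,,\qquad
\dot p=\sin2\chi-ap+\frac{r^2}{N^2}\,\partial_t^2\chi\,,\qquad
\dot v=\ell-av-\frac{3r^2}N\,\partial_t{\cal H}\,,\label{dyn}\\
&&2\dot u+u^2+\frac\kappa2p^2=F\,,\qquad
u^2-2uv-\frac\kappa2p^2=F+\frac{2r^2}N\,\partial_t{\cal H}\,.\label{dyncon}
\end{eqnarray}
We set
\[
\epsilon=\sqrt{\kappa/2}\,,\quad f=\epsilon\,\delta\chi\,,\quad y=\delta r/r\,,\quad h=y/N\,,\quad \nu=\delta v\,,\quad q=\lambda^2r^2/N^2\,.
\]
The linearization of Eq.~(\ref{dyn}) is
\begin{eqnarray}
\dot y+vy&=&-\epsilon pf\,,\qquad\mbox{or}\qquad\dot h=-\epsilon pf/N\,,\label{L1}\\
(w\dot f)^\cdot&=&w\left[(2\cos2\chi+q)f-\epsilon p(\dot y-\nu)\right],\label{L2}\\
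(w\nu)^\cdot&=&w\left[(2\ell-3q)y-v(\dot y-\nu)\right].\label{L3}
\end{eqnarray}
A residual gauge transformation gives the solution $(f,y,\nu)=(\epsilon p,u,\dot v-q)$. We denote its first two components by $g$; for it, $h=h_0$. If $(f,y,\nu)$ is a solution and $(\tilde f,\tilde y)$ obeys only Eq.~(\ref{L1}), then
\begin{equation}
\left[w(\dot f\tilde f+\nu\tilde y)\right]^\cdot=w\left[\dot f\dot{\tilde f}+(2\cos2\chi+q)f\tilde f+\dot y\dot{\tilde y}+(2\ell-3q)y\tilde y\right].
\label{green}
\end{equation}

The linearization of the first equation in (\ref{dyncon}) follows from Eq.~(\ref{L1}). That of the second is $\epsilon(\dot pf-p\dot f)+(\dot v-q)y-u\nu=0$. By Eq.~(\ref{green}), applied to our solution and the gauge solution in both orders, $w$ times this expression is constant. It therefore vanishes for solutions which are regular at the center.

At the center, the exponents of the system in $\tau$ are $1,0,-1,-2$. The bounded solutions form a two-dimensional space which contains the gauge solution. We define a {\it mode} as such a solution, taken modulo the gauge solution and not itself pure gauge, for which $\delta\chi$ stays bounded at the horizon. For each $\lambda$ there is at most one mode up to normalization.

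This agrees with the usual definition. The gauge-invariant amplitude used in Ref.~\cite{Cho} is $\varphi=\delta\chi-py/u$, and $(y/u)^\cdot=-\epsilon^2p\varphi/u$. Unless the equator lies exactly on the horizon, our condition is thus equivalent to the decay of $\varphi$ there.

Let us put the problem in variational form. Let ${\cal X}$ be the Hilbert space of pairs $\xi=(f,y)$ which obey Eq.~(\ref{L1}), with the norm
\[
\|\xi\|^2=\int w\left[|\dot f|^2+(1+r^2/N^2)|f|^2\right]d\tau+|h(\tau_h)|^2\,.
\]
Smooth compactly supported $f$ are dense. On ${\cal X}$ we define the Hermitian forms
\begin{eqnarray}
U&=&\int w\left[|\dot f|^2+2\cos2\chi\,|f|^2+|\dot y|^2+2\ell|y|^2\right]d\tau\,,\\
T&=&\int\frac{r^3}N\left[|f|^2-3|y|^2\right]d\tau\,,
\end{eqnarray}
and $I_\lambda=U+\lambda^2T$. By Eqs.~(\ref{horp}) and (\ref{L1}), the map $\xi\mapsto h$ is compact into the bounded continuous functions. Also, $2\cos2\chi=2-4s^2$, and $s^2/(1+r^2/N^2)$ vanishes at both ends. So for real $\lambda>0$, $I_\lambda$ is a coercive form plus a compact one.

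The modes are exactly the elements of ${\cal X}$, other than multiples of $g$, for which
\begin{equation}
I_\lambda(\xi,\tilde\xi)=\mbox{const}\times\overline{\tilde h(\tau_h)}\qquad\mbox{for all }\tilde\xi\in{\cal X}\,.
\label{weak}
\end{equation}
To see this, note that $h$ is bounded if $f$ is bounded or if $\xi\in{\cal X}$. Equation~(\ref{L3}) reads $(Nw\nu)^\cdot=Nw[(2\ell-3q)y-v\dot y]$, so $Nw\nu$ has a limit at the horizon. With $dz=r\,d\tau/N$, Eq.~(\ref{L2}) becomes
\[
(r^2f_z)_z=\lambda^2r^2f+O(N^2)f+O(N)\,,\qquad N=O(e^{-kz})\,.
\]
Hence $f$ either grows exponentially, or decays exponentially together with $f_z$. A mode therefore lies in ${\cal X}$, and Eq.~(\ref{green}) gives Eq.~(\ref{weak}).

Conversely, given Eq.~(\ref{weak}), define $\nu$ by Eq.~(\ref{L3}) with $Nw\nu\to0$ at the center. An integration by parts yields Eq.~(\ref{L2}). The choice of $\nu$ excludes the exponent $-1$ at the center. The finite norm excludes the exponent $-2$ and the growth at the horizon.

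For the gauge solution, $Nw(\dot v-q)\to r_h^3(k^2-\lambda^2)$. Thus
\begin{equation}
T(g,\tilde\xi)=-r_h^3\,\overline{\tilde h(\tau_h)}\,,\qquad U(g,\tilde\xi)=-k^2T(g,\tilde\xi)\,.
\label{g}
\end{equation}
In particular, $g$ is in the kernel of $I_\lambda$ only for $\lambda=k$.

We now bound the negative directions of the two forms. First, consider the subspace of codimension $n$ on which $f$ vanishes at the nodes. The second equation in (\ref{sturm}) gives
\[
\int w\left[|\dot f|^2+2\cos2\chi\,|f|^2\right]d\tau=\int w\left[|\dot f-\dot cf/c|^2+2E|f|^2\right]d\tau
\]
for $f$ supported away from the nodes and the ends. By density,
\begin{equation}
U\ge\int w\left[2E|f|^2+|\dot y|^2+2\ell|y|^2\right]d\tau>0
\label{Upos}
\end{equation}
for all nonzero $\xi$ in this subspace.

On the same subspace $I_\lambda>0$ for small $\lambda>0$. Indeed, $E$ has a positive lower bound, so $U$ controls $\int w|f|^2d\tau$. By Eq.~(\ref{L1}), it then controls $|h|^2$ outside any neighborhood of the horizon. The squared change of $h$ within a small neighborhood is at most a small multiple of $\int(r^3/N)|f|^2d\tau$. Hence $T\ge-\mbox{const}\times U$, which gives the claim.

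Second, let $d\mu=r^3N\,d\tau=dM/\Lambda$, and consider the hyperplane $\int h\,d\mu=0$. We use a standard weighted estimate for spectral gaps (compare Ref.~\cite{CW}). For $\tau_1<\tau_2$, Eqs.~(\ref{mono}) and (\ref{L1}) give
\[
|h(\tau_1)-h(\tau_2)|^2\le[h_0(\tau_1)-h_0(\tau_2)]\int_{\tau_1}^{\tau_2}\frac{|f|^2}N\,d\tau\,.
\]
We integrate over $d\mu(\tau_1)d\mu(\tau_2)$, divide by $\int d\mu$, and use $\int_{-\infty}^\tau h_0\,d\mu=r^3/3$. The result is
\[
3\int|h|^2d\mu\le\int\left(r^3-r_h^3\frac M{M_*}\right)\frac{|f|^2}N\,d\tau\,.
\]
On this hyperplane, therefore,
\begin{equation}
T\ge\frac{r_h^3}{M_*}\int\frac MN|f|^2d\tau>0\qquad(\xi\ne0)\,.
\label{Tpos}
\end{equation}
Since $M/r^3$ has a positive lower bound, $I_\lambda>0$ on the hyperplane for large $\lambda$. The form $T$ is negative on $(f,y)=(0,N)$. It is also nondegenerate, because a kernel vector would span a nonpositive plane together with $(0,N)$.

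These bounds show that there are at most $n$ modes, including those with complex $\lambda$. We use a signature argument familiar from spaces with an indefinite metric. Let ${\cal E}$ be spanned by $g$ and by $j$ modes with distinct $\lambda_i$. By Eqs.~(\ref{weak}) and (\ref{g}), the relation $U(\xi,\cdot)=-T(A\xi,\cdot)$ defines a linear map $A$ of ${\cal E}$ into itself. It satisfies $Ag=k^2g$, and $A\xi_i=\lambda_i^2\xi_i$ modulo $g$. Thus $\dim{\cal E}=j+1$, and $A$ has no eigenvalue in $(-\infty,0]$.

For $0\le\zeta\le1$, the Hermitian forms
\[
(1-\zeta)T-\zeta U=T\bigl((1-\zeta+\zeta A)\,\cdot\,,\cdot\bigr)
\]
consequently have constant rank on ${\cal E}$, and hence constant signature. The positive index of $T$ on ${\cal E}$ equals the negative index of $U$, which is at most $n$ by Eq.~(\ref{Upos}). By Eq.~(\ref{Tpos}), $T$ has at most one nonpositive direction. So $j\le n$.

It remains to produce $n$ real modes. Let
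\begin{equation}
K=\frac{N^2}{r^2}(v^2+\ell)>0\,,\qquad \dot K=-\frac{4N^3v^2}{r^2}\,h_0\,,\qquad K(\tau_h)=k^2\,,
\label{K}
\end{equation}
and let $\lambda_*^2$ be the minimum of $K$. The function $h_0$ strictly decreases from one. If $h_0(\tau_h)\ge0$, then $\lambda_*=k$. Otherwise the minimum is at the equator and $\lambda_*<k$.

The turning points divide the static region into $n$ intervals. On the $i$-th interval we take
\[
f=\epsilon\alpha_ip\,,\qquad h=\alpha_ih_0+\beta_i\,,
\]
with real constants chosen so that $h$ is continuous. These pairs form a subspace ${\cal V}\subset{\cal X}$ of dimension $n+1$.

Let $L=Nw(\dot v-q)$ and $B=N^2w(v^2+2\ell-3q)$. By Eq.~(\ref{green}), the integrand of $I_\lambda$ on the $i$-th interval is
\[
\alpha_i^2(\epsilon^2wp\dot p+Lh_0)^\cdot+2\alpha_i\beta_i\dot L+\beta_i^2B\,.
\]
The background equations give $L=r^3(K-\lambda^2)-N^2wvh_0$ and $\dot L=h_0B+\epsilon^2Nwvp^2$. Therefore,
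\[
(L/h_0)^\cdot=B+\Gamma\,,\qquad \Gamma=\frac{\epsilon^2r^3p^2}{Nh_0^2}(K-\lambda^2)\,,
\]
and the integrand equals $(\alpha_i^2\epsilon^2wp\dot p+Lh^2/h_0)^\cdot-\beta_i^2\Gamma$.

Now set $\lambda=\lambda_*$. By Eq.~(\ref{K}) and the monotonicity of $h_0$, the ratio $(K-\lambda_*^2)/h_0$ tends to zero at the minimum of $K$. So $L/h_0$ is continuous, even at an equator. It vanishes at the center. At the horizon it is zero if $h_0(\tau_h)\ge0$, and negative otherwise. We obtain
\begin{equation}
I_{\lambda_*}=\left.\frac{Lh^2}{h_0}\right|_{\tau_h}-\sum_i\beta_i^2\int_i\Gamma\,d\tau\le0\qquad\mbox{on }{\cal V}\,.
\end{equation}
If an element of ${\cal V}$ lies in the kernel of $I_{\lambda_*}$, all $\beta_i$ vanish. The element is also smooth, so the $\alpha_i$ are equal and it is a multiple of $g$. A nonpositive subspace which meets the kernel only at zero has dimension at most the negative index. Hence this index is at least $n+1$ if $\lambda_*<k$, and at least $n$ if $\lambda_*=k$.

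Let $e_1(\lambda)\le e_2(\lambda)\le\dots$ be the min-max values of $I_\lambda$ on ${\cal X}$. They are continuous for $\lambda>0$. If several of them vanish at one $\lambda$, the kernel contains as many independent vectors. By Eq.~(\ref{weak}), each kernel vector other than a multiple of $g$ is a mode. We have shown that $e_{n+1}>0$ for small $\lambda$, and that $e_2>0$ for large $\lambda$. There are three cases.

If $h_0(\tau_h)>0$, there is no equator. The vector $g$ is in the kernel of $I_k$, and $T(g,g)<0$ by Eq.~(\ref{g}). So it becomes an additional negative direction just above $\lambda=k$, and $e_{n+1}<0$ there. Each of $e_2,\dots,e_{n+1}$ then vanishes at some $\lambda>k$. This gives $n$ modes.

If $h_0(\tau_h)<0$, the equator is inside the static region and $e_{n+1}(\lambda_*)<0$. Then $e_{n+1}$ vanishes below $\lambda_*$, and each of $e_2,\dots,e_{n+1}$ vanishes above it. At most one of these $n+1$ kernel vectors is accounted for by $g$. Again there are $n$ modes.

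If $h_0(\tau_h)=0$, the equator is on the horizon. From $e_n(k)<0$ we get $n-1$ modes with $\lambda>k$. There is one more at $\lambda=k$. This is clear if the kernel of $I_k$ is larger than the span of $g$. If it is not, $\tilde h(\tau_h)$ vanishes on the kernel, and the Fredholm alternative solves Eq.~(\ref{weak}) with a nonzero constant.

Together with the upper bound, this proves statement (ii) for $\kappa>0$.

For $\kappa=0$ the metric is not perturbed. We have an ordinary self-adjoint problem for $f=\delta\chi$, with the forms $U$ and $T$ at $y=0$. Equation~(\ref{Upos}) allows at most $n$ bound states. Restricting $p$ to each of the $n$ intervals, Eq.~(\ref{sturm}) gives $I_k=-\int(r^3/N)(K-k^2)p^2d\tau<0$. Hence there are exactly $n$ modes, all with $\lambda>k$.

\section{Conclusions}

A positive cosmological constant can hold an O(4) texture static precisely when $\eta^2<1/(4\pi G)$. Below this scale, the regular spherical textures are labeled uniquely by their number of nodes. The $n$-th one exists up to the coupling $\kappa_n$ of the $n$-th closed static universe. This proves the existence pattern seen numerically in Ref.~\cite{LHA}, and excludes any further branch.

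None of these textures completes a winding inside its horizon, and none is stable. The $n$-th texture has exactly $n$ growing radial modes, whether or not it has an equator. For a texture without an equator, the growth rates exceed the surface gravity. This is consistent with the value $\lambda^2\simeq0.70\Lambda$ reported in Ref.~\cite{Cho} at weak coupling, where $k^2\simeq\Lambda/3$. The singular solutions offer no stable alternative with a finite field at the horizon, since their field diverges.

We have not counted nonradial modes, nor followed the instability into the nonlinear regime. The nodeless solution is the vacuum, and the one-node texture has a single growing radial mode. It is therefore a natural candidate for the threshold between dispersal and collapse, as suggested in Ref.~\cite{LHA}. Establishing this would require a study of the full time-dependent equations.

\end{document}
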